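\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\msD}{\mathscr{D}}
\newcommand{\msE}{\mathscr{E}}
\newcommand{\msG}{\mathscr{G}}
\newcommand{\msN}{\mathscr{N}}
\newcommand{\Pb}{\mathfrak{P}_{\boxtimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
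\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mult}{\operatorname{M}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\bt}{\mathbin{\overline{\boxtimes}}}
\newcommand{\wt}{\widetilde}
\newcommand{\Om}{\hat{\Omega}}

\title{The standard positive cone for cocycle twisted and braided tensor product W$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_1,A_2$ be W$^*$-algebras with actions of locally compact quantum groups linked by a bicharacter. De Commer and Krajczok realised the standard representation of the braided tensor product $A_1\bt A_2$ on $L^2(A_1)\otimes L^2(A_2)$, and left open the description of its positive cone. We determine this cone, both by inequalities and by generators, with no restriction on the quantum groups or the actions. We deduce that $A\mapsto L^2(A)$ is a monoidal functor in the quasi-triangular case. These results come from a description of the positive cone of a W$^*$-algebra twisted by an arbitrary Galois object. We also show that twisting by a unitary $2$-cocycle on the universal group C$^*$-algebra never changes that C$^*$-algebra.
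\end{abstract}

\maketitle

\section*{Introduction}

A \emph{locally compact quantum group} (LCQG) $\G=(M,\Delta)$ \cite{KV00,KV03} comes with a dual $(\hat M,\hat\Delta)$, a left regular representation $W\in M\vt\hat M$ on $L^2(\G)$, and a universal group C$^*$-algebra $(C^*(\G),\hat\Delta_u)$ \cite{Kus01}. Each \emph{unitary $\G$-representation}, that is, each unitary
\[
U\in M\vt\mcB(\Hsp_U)\quad\text{with}\quad(\Delta\otimes\id)U=U_{[13]}U_{[23]},
\]
corresponds to a non-degenerate $*$-representation $\hat\pi_U$ of $C^*(\G)$. We put $\hat\pi_{\red}=\hat\pi_W$. A \emph{$\G$-W$^*$-algebra} is a W$^*$-algebra $A$ with a left action $\gamma\colon A\to M\vt A$. Its standard form $(L^2(A),J_A,L^2(A)^+)$ \cite{Haa75} carries Vaes' \emph{standard implementation} $U_\gamma$ \cite{Vae01}, a unitary $\G$-representation with $\gamma(a)=U_\gamma^*(1\otimes a)U_\gamma$.

Suppose that two LCQGs $\G_1,\G_2$ are linked by a \emph{skew bicharacter}, a unitary $\mcX\in\Mult(C^*(\G_1)\otimes C^*(\G_2))$ with
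\begin{equation}\label{EqBich}
(\hat\Delta_u\otimes\id)\mcX=\mcX_{[13]}\mcX_{[23]},\qquad(\id\otimes\hat\Delta_u)\mcX=\mcX_{[13]}\mcX_{[12]}.
\end{equation}
If $\G_1=\G_2$ and $\mcX\hat\Delta_u(\cdot)\mcX^*=\hat\Delta_u^{\opp}$, one calls $\mcX$ a \emph{quasi-triangular structure}. Let $A_k$ be $\G_k$-W$^*$-algebras with standard implementations $U_k$, and put $\mcX_{U_1,U_2}=(\hat\pi_{U_1}\otimes\hat\pi_{U_2})\mcX$. The \emph{braided tensor product} \cite{DCK24} is
\begin{equation}\label{EqBraided}
A_1\bt A_2=\bigl(\mcX_{U_1,U_2}(A_1\otimes1)\mcX_{U_1,U_2}^*\,\cup\,(1\otimes A_2)\bigr)''\subseteq\mcB(L^2(A_1)\otimes L^2(A_2)).
\end{equation}
De Commer and Krajczok \cite[Theorems 5.11 and 5.15]{DCK25} constructed a unitary
\begin{equation}\label{EqDCK}
I_\boxtimes\colon L^2(A_1)\otimes L^2(A_2)\to L^2(A_1\bt A_2),\qquad I_\boxtimes^*J_{A_1\bt A_2}I_\boxtimes=\mcX_{U_1,U_2}(J_{A_1}\otimes J_{A_2}),
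\end{equation}
which carries \eqref{EqBraided} to the standard representation. In the quasi-triangular case, it also carries $U_{1[12]}U_{2[13]}$ to the standard implementation of the diagonal action.

This accounts for all of the standard form except for the cone
\[
\Pb:=I_\boxtimes^*\,L^2(A_1\bt A_2)^+,
\]
whose description is left open in the introduction of \cite{DCK25}. The other data do not determine it, as a standard cone can always be multiplied by a central self-adjoint unitary. Nor is there an evident supply of vectors in $\Pb$: a tensor product of two positive vectors need not even be fixed by the conjugation in \eqref{EqDCK}.

To describe $\Pb$, let $P_1$ be the canonical positive operator on $L^2(\G_1)$ implementing the scaling group of $\G_1$. For $\eta,\zeta\in\msD(P_1^{1/2})$, define a bounded operator $Z_{\eta,\zeta}$ on $L^2(A_1)\otimes L^2(A_2)$ by
\[
Z_{\eta,\zeta}=(\omega_{P_1^{1/2}\zeta,\eta}\otimes\id\otimes\id)(Z),\qquad Z=U_{1[12]}\,(\hat\pi_{\red}\otimes\hat\pi_{U_2})(\mcX)_{[13]}.
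\]

\begin{Theorem*}
Let $\G_1,\G_2$ be LCQGs with a skew bicharacter $\mcX$, and let $A_k$ be $\G_k$-W$^*$-algebras.
\begin{enumerate}
\item A vector $\xi$ lies in $\Pb$ if and only if
\[
[Z_{\eta_i,\eta_j}^*\xi]_{i,j}\in L^2(M_n(A_1\vt A_2))^+,\qquad\forall n\geq1,\ \eta_1,\dots,\eta_n\in\msD(P_1^{1/2}).
\]
\item The cone $\Pb$ is the closure of the set of all vectors
\[
\sum_{i,j=1}^nZ_{\eta_i,\eta_j}(\xi^1_{ij}\otimes\xi^2_{ij}),\qquad n\geq1,\quad\eta_i\in\msD(P_1^{1/2}),\quad[\xi^k_{ij}]\in L^2(M_n(A_k))^+.
\]
\item In the quasi-triangular case, the unitaries $I_\boxtimes$ are associative and unital, and so make $(A,\gamma)\mapsto(L^2(A),U_\gamma)$ a monoidal functor.
\end{enumerate}
\end{Theorem*}

No regularity, amenability, separability or invariant weight is assumed. Part (2) is the braided version of the description of the cone of an ordinary tensor product due to Miura--Tomiyama \cite{MT84} and Schmitt--Wittstock \cite{SW82}. The operator $P_1$ cannot be omitted, and no fixed matrix size suffices for all quantum groups (Remark \ref{RemSharp}).

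The closest earlier results concern a single untwisted action. Daws, Skalski and Viselter \cite[Proposition 4.10]{DSV17}, following work of Sauvageot for groups, proved that suitable matrices of slices of $U_\gamma$ \emph{preserve} the cones $L^2(M_n(A))^+$. Krajczok \cite[Theorem 3.4]{Kra26} recently proved that this property singles out $U_\gamma$ among the implementations compatible with $J_A$. There the cone is given and the implementation is to be recognised. We need to recover the cone, so we have to prove that the slices also \emph{reflect} positivity. This is the main analytic point of the paper. Note that one cannot simply evaluate at the unit of $\G$, as the counit is unbounded unless $\G$ is coamenable.

The paper is organised as follows.
\begin{itemize}
\item The \emph{first section} introduces \emph{positivity tests}, which are unitaries detecting one standard cone in terms of another.
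\item The \emph{second section} contains the main abstract result, Theorem \ref{TheoMain}. It gives the positive cone of a W$^*$-algebra induced along any Galois object, and thereby completes \cite[Theorem 3.9]{DCK25}.
\item The \emph{third section} treats $2$-cocycles. We show that every normalised unitary $2$-cocycle on $C^*(\G)$ is a universal lift in the strong sense assumed in \cite{DCK25}. This settles the question raised in \cite[Remark 4.4]{DCK25}.
\item The \emph{fourth section} proves the theorem above, in a form which allows other Heisenberg pairs in the definition of $Z$.
\end{itemize}

\emph{Conventions}

We follow the conventions of \cite{DCK25}. Inner products are linear in the second variable, and $\omega_{\eta,\zeta}=\langle\eta,\,\cdot\,\zeta\rangle$. Hilbert spaces and W$^*$-algebras are non-zero. A \emph{strictly positive} operator is a positive self-adjoint operator with zero kernel. For an nsf weight $\theta$ on $A$, the GNS map is $\Lambda_\theta\colon\msN_\theta\to L^2(A)$, and we put $\xi a=J_Aa^*J_A\xi$. Through the GNS maps of product weights we identify $L^2(A\vt C)=L^2(A)\otimes L^2(C)$ and $L^2(M_n(A))=M_n(L^2(A))$.

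The scaling group $\tau$ of $\G$ is implemented on $L^2(\G)$ by the modular operator of the dual left Haar weight. It is also implemented by a canonical strictly positive operator $P$, which implements the scaling group of the dual as well. The unitary $W$ commutes with $P^{it}\otimes P^{it}$ \cite{KV00,KV03}.

When multipliers of universal group C$^*$-algebras carry leg numbers, each leg is represented on the Hilbert space in that position: by $\hat\pi_{\red}$ on $L^2(\G)$, and by $\hat\pi_U$ on $\Hsp_U$. The representation $U\otimes_\G U'=U_{[12]}U'_{[13]}$ corresponds to $(\hat\pi_U\otimes\hat\pi_{U'})\hat\Delta_u^{\opp}$. As $\Delta=W^*(1\otimes\cdot)W$, we have
\begin{equation}\label{EqFell}
U_{[23]}W_{[12]}U_{[23]}^*=W_{[12]}U_{[13]},\qquad U(\hat\pi_{\red}(x)\otimes1)U^*=(\hat\pi_{\red}\otimes\hat\pi_U)\hat\Delta_u^{\opp}(x),\quad\forall x\in C^*(\G).
\end{equation}

\section{Positivity in standard Hilbert spaces}

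\subsection{Positivity relative to an operator}

We write $\xi\geq0$ if $\xi$ lies in the relevant standard cone. This cone is self-dual and spans the standard Hilbert space. Any $\xi=J_A\xi$ is a difference $\xi_+-\xi_-$ of positive vectors with orthogonal supports in $A$ \cite{Haa75}. For any nsf weight $\theta$, the cone $L^2(M_n(A))^+$ is the closed convex cone generated by the matrices
\begin{equation}\label{EqMatrixCone}
[\Lambda_\theta(a_i)a_j^*]_{i,j},\qquad a_1,\dots,a_n\in\msN_\theta,
\end{equation}
see e.g.\ \cite[Lemma 3.2]{Kra26}. If $[\xi_{ij}]\geq0$, then $J_A\xi_{ij}=\xi_{ji}$, and $\lambda^*[\xi_{ij}]\lambda\geq0$ for all rectangular scalar matrices $\lambda$.

For a bounded operator $z\colon\Hsp\to\Hsp\otimes L^2(A)$, i.e.\ an element of $\mcB(\Hsp)\vt L^2(A)$, we put
\[
z(\eta,\zeta)=(\eta^*\otimes1)z\zeta\in L^2(A),\qquad\forall\eta,\zeta\in\Hsp.
\]

\begin{Def}
Let $D$ be a strictly positive operator on $\Hsp$. We call $z$ \emph{$D$-positive} if
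\[
[z(\eta_i,D^{1/2}\eta_j)]_{i,j}\in L^2(M_n(A))^+,\qquad\forall n\geq1,\ \eta_1,\dots,\eta_n\in\msD(D^{1/2}).
\]
\end{Def}

It is enough to check this for $\eta_i$ in a core of $D^{1/2}$.

\begin{Lem}\label{LemIndep}
Let $N\subseteq\mcB(\Hsp)$ be a von Neumann algebra, and let $D,D'$ be strictly positive operators such that $\Ad(D^{it})$ and $\Ad(D'^{\,it})$ agree on $N$ for all $t\in\R$. Then $z\in N\vt L^2(A)$ is $D$-positive if and only if it is $D'$-positive.
\end{Lem}

\begin{proof}
For $r>0$, put $g_r(w)=\sqrt{r/\pi}\,e^{-rw^2}$ and
\[
z_r=\int_\R g_r(t-i/4)\,(D^{it}\otimes1)zD^{-it}\,dt.
\]
This operator is unchanged if $D$ is replaced by $D'$. So it suffices to show that $z$ is $D$-positive if and only if all $z_r$ are $1$-positive.

Let $\Hsp_0$ be the space of vectors whose spectral support for $D$ is compact in $(0,\infty)$. For $\eta,\zeta\in\Hsp_0$, the function $w\mapsto z(D^{-i\bar w}\eta,D^{-iw}\zeta)$ is entire and bounded on horizontal strips. Shifting the contour gives
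\[
z_r(\eta,\zeta)=\int_\R g_r(t)\,z(D^{-it-1/4}\eta,\,D^{1/2}D^{-it-1/4}\zeta)\,dt.
\]
Hence $z_r$ is $1$-positive if $z$ is $D$-positive. For the converse, let $r\to\infty$ and use that $D^{-1/4}\Hsp_0=\Hsp_0$ is a core for $D^{1/2}$.
\end{proof}

\subsection{Positivity tests}

\begin{Def}
Let $A,B$ be W$^*$-algebras, and $D$ a strictly positive operator on $\Hsp$. A unitary $V\colon\Hsp\otimes L^2(B)\to\Hsp\otimes L^2(A)$ is a \emph{$D$-test for $B$ over $A$} if, for every W$^*$-algebra $C$ and every $\xi\in L^2(B\vt C)$,
\[
\xi\geq0\quad\Longleftrightarrow\quad(V\otimes1)(1\otimes\xi)\in\mcB(\Hsp)\vt L^2(A\vt C)\ \text{ is $D$-positive}.
\]
\end{Def}

Three properties are immediate. The identity of $\Hsp\otimes L^2(A)$ is a $D$-test for $A$ over $A$. If $V$ is a $D$-test, then so is $(T^*\otimes1)V(T\otimes1)$ for any unitary $T$ commuting with all $D^{it}$. Finally, $V\otimes1$ is then a $D$-test for $B\vt C$ over $A\vt C$, and similarly with $C$ on the left.

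\begin{Lem}\label{LemTest}
Let $V\colon\Hsp\otimes L^2(B)\to\Hsp\otimes L^2(A)$ be a unitary.
\begin{enumerate}
\item If $V(1\otimes\xi)$ is $D$-positive for all $\xi\in L^2(B)^+$, then
\begin{equation}\label{EqJRel}
J_A\,(\omega_{\eta,D^{1/2}\zeta}\otimes\id)(V)=(\omega_{\zeta,D^{1/2}\eta}\otimes\id)(V)\,J_B,\qquad\forall\eta,\zeta\in\msD(D^{1/2}).
\end{equation}
In this case, any $\xi\in L^2(B)$ for which $V(1\otimes\xi)$ is $D$-positive satisfies $J_B\xi=\xi$.
\item If $V$ is a $D$-test, then $L^2(B)^+$ is the closure of the set of vectors
\begin{equation}\label{EqGen}
\sum_{i,j=1}^n(\omega_{D^{1/2}\eta_j,\eta_i}\otimes\id)(V^*)\,\xi_{ij},\qquad n\geq1,\quad\eta_i\in\msD(D^{1/2}),\quad[\xi_{ij}]\in L^2(M_n(A))^+.
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Taking $n=2$, we see that a $D$-positive $z$ satisfies $J_Az(\eta,D^{1/2}\zeta)=z(\zeta,D^{1/2}\eta)$. So the two anti-linear maps in \eqref{EqJRel} agree on $L^2(B)^+$, and hence everywhere. If $V(1\otimes\xi)$ is $D$-positive, the same identity together with \eqref{EqJRel} gives $(\omega_{\zeta,D^{1/2}\eta}\otimes\id)(V)(J_B\xi-\xi)=0$. As $D^{1/2}$ has dense domain and range, $J_B\xi=\xi$.

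(2) Taking direct sums of matrices, we see that the vectors \eqref{EqGen} form a convex cone $\mathfrak C$. By self-duality of the cones $L^2(M_n(A))^+$, the operator $V(1\otimes\xi)$ is $D$-positive if and only if $\langle c,\xi\rangle\geq0$ for all $c\in\mathfrak C$. So the dual cone of $\mathfrak C$ is the self-dual cone $L^2(B)^+$. Hence $\mathfrak C\subseteq L^2(B)^+$, and the bipolar theorem in the real Hilbert space of $J_B$-fixed vectors gives density.
\end{proof}

Tests can be composed, and also cancelled.

\begin{Lem}\label{LemComp}
Let $V'\colon\Hsp'\otimes L^2(A)\to\Hsp'\otimes L^2(A_0)$ be a $D'$-test for $A$ over $A_0$. Then a unitary $V\colon\Hsp\otimes L^2(B)\to\Hsp\otimes L^2(A)$ is a $D$-test for $B$ over $A$ if and only if $V'_{[23]}V_{[13]}$ is a $(D\otimes D')$-test for $B$ over $A_0$.
\end{Lem}

\begin{proof}
Fix $\xi\in L^2(B\vt C)$, and put $z=(V\otimes1)(1\otimes\xi)$ and $z'=(V'_{[23]}V_{[13]}\otimes1)(1\otimes1\otimes\xi)$. For finite families $(\eta_i)_{i=1}^n$ in $\msD(D^{1/2})$ and $(\eta'_k)$ in $\msD(D'^{1/2})$, consider the matrix whose $((i,k),(j,l))$-entry is
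\[
z'(\eta_i\otimes\eta'_k,\,D^{1/2}\eta_j\otimes D'^{1/2}\eta'_l)=\bigl((\omega_{\eta'_k,D'^{1/2}\eta'_l}\otimes\id)(V')\otimes1\bigr)\,z(\eta_i,D^{1/2}\eta_j).
\]
The algebraic tensor product of the two domains is a core for $(D\otimes D')^{1/2}$, and any finite family in it arises from a family $(\eta_i\otimes\eta_k')$ by applying a scalar matrix. So $z'$ is $(D\otimes D')$-positive if and only if all the above matrices are positive.

Now fix $(\eta_i)$ and use the test $V'$ with coefficient algebra $M_n(C)$. It says that these matrices are positive for all $(\eta'_k)$ if and only if $[z(\eta_i,D^{1/2}\eta_j)]\geq0$. So $z'$ is $(D\otimes D')$-positive if and only if $z$ is $D$-positive.
\end{proof}

\section{Induction and standard positive cone for twisted actions}

\subsection{Actions of linking quantum groupoids}

Let $\msG=(\G_{ij})_{i,j=1}^2$ be a linking quantum groupoid between LCQGs $\G=\G_{22}$ and $\Hh=\G_{11}$, see \cite{DC11} and \cite[Section 1]{DCK25}. Its dual is a W$^*$-algebra $\hat Q$ with full projections $e_1+e_2=1$ and corners $\hat Q_{ij}=e_i\hat Qe_j$, the diagonal ones being the duals of $\Hh$ and $\G$. Let $\hat\varphi$ be the direct sum of their left Haar weights. Its GNS map $\hat\Lambda$ takes values in $L^2(\hat Q)=\bigoplus_{i,j}L^2(\G_{ij})$, and we write $\hat J$ and $\hat\nabla$ for its modular conjugation and modular operator.

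We put $\X=\G_{12}$. The \emph{Galois object} $N=L^\infty(\X)\subseteq\mcB(L^2(\X))$ carries an ergodic right $\G$-action $\alpha_\X$. As the $e_i$ lie in the centralizer of $\hat\varphi$, the operator $\hat\nabla$ restricts to a strictly positive operator $\hat\nabla_\X$ on $L^2(\X)$, and $\hat\Lambda(\hat Q_{12}\cap\msN_{\hat\varphi}\cap\msN_{\hat\varphi}^*)$ is a core for $\hat\nabla_\X^{1/2}$.

Let $\msG$ act on $B_1\oplus B_2$ through maps $\gamma_i^j\colon B_i\to L^\infty(\G_{ij})\vt B_j$. We write $B=B_1$, $A=B_2$ and $\beta=\gamma_1^1$. We use the following facts from \cite[Sections 2.2 and 2.3]{DCK25} and \cite[Section 2.4 and Proposition 3.1]{Eno10}, which extend those of \cite{Vae01}.
\begin{enumerate}
\item[(a)] The crossed product $\wt A$ acts on $\bigoplus_{i,j}L^2(\G_{ij})\otimes L^2(B_j)$. It is generated by a copy of $\hat Q$, acting on the first leg, and by copies of the $B_i$, acting through the $\gamma_i^j$. We suppress these embeddings, so that the unit of $B_i$ is $e_i$. Restriction to the summand $i=j=1$ identifies $e_1\wt Ae_1$ with $\Hh\ltimes_\beta B$.
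\item[(b)] An nsf weight $\theta=\theta_B\oplus\theta_A$ has a dual nsf weight $\wt\theta$ on $\wt A$. The representation in (a) is its GNS representation, with GNS map
\[
\wt\Lambda(xb)=\hat\Lambda(x)\otimes\Lambda_\theta(b),\qquad\forall x\in\hat Q_{ij}\cap\msN_{\hat\varphi},\ b\in B_j\cap\msN_\theta.
\]
These elements $xb$ span a dense subspace of $\msN_{\wt\theta}$ for the \emph{$\wt\Lambda$-topology}, in which $u_\lambda\to u$ means that $u_\lambda\to u$ $\sigma$-strongly$^*$ and $\wt\Lambda(u_\lambda)\to\wt\Lambda(u)$ in norm.
\item[(c)] Let $\wt J,\wt\nabla$ be the modular conjugation and modular operator of $\wt\theta$, and put $J=J_B\oplus J_A$. Then $U=(\hat J\otimes J)\wt J$ is a unitary $\msG$-representation which does not depend on $\theta$. Its components $U_{ij}\in L^\infty(\G_{ij})\vt\mcB(L^2(B_j),L^2(B_i))$ satisfy $\gamma_i^j(b)=U_{ij}^*(1\otimes b)U_{ij}$.
\end{enumerate}
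We will be concerned with the unitary
\begin{equation}\label{EqV}
V=U_{12}^*\colon L^2(\X)\otimes L^2(B)\to L^2(\X)\otimes L^2(A).
\end{equation}

\subsection{An approximation lemma}

The next lemma moves elements of $B$ past elements of $\hat Q_{11}$, while keeping control of the GNS map.

\begin{Lem}\label{LemApprox}
There is a $\sigma$-weakly total subset $\mathscr Y$ of $\hat Q_{11}$, contained in $\msN_{\hat\varphi}$, with the following property. For all $y\in\mathscr Y$, $b\in B$ and $p\in\msN_{\theta_B}$, the element $ybp$ lies in the closure of
\[
\operatorname{span}\{b'y'p\mid b'\in B,\ y'\in\hat Q_{11}\cap\msN_{\hat\varphi}\}
\]
for the $\wt\Lambda$-topology.
\end{Lem}

\begin{proof}
We work in $\Hh\ltimes_\beta B$. Let $\varphi$ be the left Haar weight of $\Hh$, with modular conjugation $J_\varphi$. Fix $g\in\msN_\varphi$, and put $\eta=J_\varphi\Lambda_\varphi(g)$ and $m=J_\varphi g^*J_\varphi\in L^\infty(\Hh)'$. For $\zeta\in L^2(\Hh)$ and $h\in\msN_\varphi$, we have $\omega_{\eta,\zeta}(h^*)=\langle\Lambda_\varphi(h),m\zeta\rangle$. By the definition of the dual Haar weight \cite{KV03}, this gives
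\[
y_\zeta:=(\omega_{\eta,\zeta}\otimes\id)(W_\Hh)\in\msN_{\hat\varphi},\qquad\hat\Lambda(y_\zeta)=m\zeta.
\]
Let $\mathscr Y$ be the set of all these elements, as $g$ and $\zeta$ vary. It is $\sigma$-weakly total in $\hat Q_{11}$.

Now fix $\zeta$ as well. For $t\in\mcB(L^2(\Hh))\vt B$, put
\[
\Phi(t)=(\omega_{\eta,\zeta}\otimes\id\otimes\id)\bigl(W_{\Hh[12]}(\id\otimes\beta)(t)\bigr)\,\beta(p),\qquad\Psi(t)=(m\otimes1)\,t\,(\zeta\otimes\Lambda_\theta(p)).
\]
The linear map $(\Phi,\Psi)$ is continuous from the $\sigma$-weak topology to the product of the $\sigma$-weak and weak topologies. We have
\[
\Phi(1\otimes b)=y_\zeta bp,\qquad\Psi(1\otimes b)=m\zeta\otimes\Lambda_\theta(bp)=\wt\Lambda(y_\zeta bp).
\]
On the other hand, let $t=\beta(b')(f\otimes1)$ with $b'\in B$ and $f\in\mcB(L^2(\Hh))$. Since $W_{\Hh[12]}(\id\otimes\beta)\beta(b')=\beta(b')_{[23]}W_{\Hh[12]}$, and since $m\otimes1$ commutes with $\beta(b')$, we get
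\[
\Phi(t)=b'y_{f\zeta}\,p,\qquad\Psi(t)=\beta(b')(mf\zeta\otimes\Lambda_\theta(p))=\wt\Lambda(b'y_{f\zeta}\,p).
\]
Such elements $t$ span a $\sigma$-weakly dense subspace of $\mcB(L^2(\Hh))\vt B$. This is the weak Podle\'s condition, which holds for every action \cite[Corollary 2.7]{KS15}. So $(y_\zeta bp,\wt\Lambda(y_\zeta bp))$ lies in the ($\sigma$-weak)$\times$(weak) closure of the graph of $\wt\Lambda$ over the span in the statement. By convexity, this equals the ($\sigma$-strong$^*$)$\times$(norm) closure.
\end{proof}

\subsection{Induction of the positive cone}

\begin{Theorem}\label{TheoMain}
For any action of a linking quantum groupoid $\msG$ on $B\oplus A$, the unitary $V$ in \eqref{EqV} is a $\hat\nabla_\X$-test for $B$ over $A$.
\end{Theorem}

The first two steps of the proof adapt the computations of \cite[Lemma 3.11]{Vae01} and \cite[Proposition 4.10]{DSV17}. The converse is proved in the third step.

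\begin{proof}
The amplified action on $(B\oplus A)\vt C$ has crossed product $\wt A\vt C$. The dual weight of $\theta\otimes\psi$ is $\wt\theta\otimes\psi$, with GNS map $\wt\Lambda\otimes\Lambda_\psi$, so the implementation in (c) becomes $U\otimes1$. It is therefore enough to treat $C=\C$.

\emph{Step 1: a quadratic form.} Let $\xi\in L^2(B)$ with $J_B\xi=\xi$, and put $z=V(1\otimes\xi)$. Write $\xi=\xi_+-\xi_-$, where $\xi_\pm\geq0$ have orthogonal supports $p_\pm\in B$. Put
\[
p=p_++p_-,\qquad s=p_+-p_-,\qquad|\xi|=\xi_++\xi_-,
\]
so that $s|\xi|=\xi$. By (c) we are free to choose the weight. We take $\theta_B=\omega_{|\xi|,|\xi|}+\theta'$, where $\theta'$ is a normal semi-finite weight on $B$ with support $1-p$. Then $p$ lies in $\msN_{\theta_B}$ and in the centralizer of $\theta_B$. So $\Lambda_\theta(p)$ is positive and has vector functional $\omega_{|\xi|,|\xi|}$, whence $\Lambda_\theta(p)=|\xi|$.

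Let $\msE_0$ be the linear span of the vectors
\[
\wt\Lambda(pxa),\qquad x\in\hat Q_{12}\cap\msN_{\hat\varphi}\cap\msN_{\hat\varphi}^*,\quad a\in\msN_{\theta_A}.
\]
Both $pxa$ and $a^*x^*p$ lie in $\msN_{\wt\theta}$, so $\msE_0\subseteq\msD(\wt\nabla^{1/2})$. By (c) we have $\wt J=(\hat J\otimes J)U=U^*(\hat J\otimes J)$, and hence $\wt Ja^*=(1\otimes J_Aa^*J_A)U^*(\hat J\otimes J)$. Therefore
\[
\wt\nabla^{1/2}\wt\Lambda(pxa)=\wt Ja^*\bigl(\hat\Lambda(x^*)\otimes|\xi|\bigr)=(1\otimes J_Aa^*J_A)\,V\bigl(\hat\nabla_\X^{1/2}\hat\Lambda(x)\otimes|\xi|\bigr).
\]
Consider the form
\[
q(v)=\langle sv,\wt\nabla^{1/2}v\rangle,\qquad v\in\msD(\wt\nabla^{1/2}),
\]
which is continuous for the graph norm of $\wt\nabla^{1/2}$. On $L^2(\X)\otimes L^2(A)$, the element $s$ acts as $\gamma_1^2(s)=V(1\otimes s)V^*$, and this operator commutes with $1\otimes J_AAJ_A$. So for $v=\sum_i\wt\Lambda(px_ia_i)\in\msE_0$ and $\eta_i=\hat\Lambda(x_i)$, we get
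\begin{equation}\label{EqForm}
\begin{split}
q(v)&=\sum_{i,j}\bigl\langle\eta_i\otimes\Lambda_\theta(a_i),\,(1\otimes J_Aa_j^*J_A)V(\hat\nabla_\X^{1/2}\eta_j\otimes s|\xi|)\bigr\rangle\\
&=\sum_{i,j}\bigl\langle\Lambda_\theta(a_i)a_j^*,\,z(\eta_i,\hat\nabla_\X^{1/2}\eta_j)\bigr\rangle.
\end{split}
\end{equation}
The $\eta_i$ range over a core of $\hat\nabla_\X^{1/2}$, and the matrices \eqref{EqMatrixCone} generate a self-dual cone. Hence \eqref{EqForm} shows that
\begin{equation}\label{EqCrit}
z\text{ is $\hat\nabla_\X$-positive}\quad\Longleftrightarrow\quad q\geq0\text{ on }\msE_0.
\end{equation}

\emph{Step 2: positivity is preserved.} If $\xi\geq0$, then $s=p$, so $q(v)=\langle v,\wt\nabla^{1/2}v\rangle\geq0$ on $\msE_0$. By \eqref{EqCrit}, $V(1\otimes\xi)$ is $\hat\nabla_\X$-positive.

\emph{Step 3: positivity is reflected.} Let $\xi\in L^2(B)$ be such that $V(1\otimes\xi)$ is $\hat\nabla_\X$-positive. By Step 2 and Lemma \ref{LemTest}(1), we have $J_B\xi=\xi$. So Step 1 applies, and $q\geq0$ on the closure $\msE$ of $\msE_0$ for the graph norm. We have to show that $p_-=0$.

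For $u,w\in\msN_{\wt\theta}$ we have
\[
\wt\Lambda(u^*w)=u^*\wt\Lambda(w),\qquad\wt\nabla^{1/2}\wt\Lambda(u^*w)=\wt Jw^*\wt\Lambda(u).
\]
So $(u,w)\mapsto\wt\Lambda(u^*w)$ is separately continuous from the $\wt\Lambda$-topology to the graph norm.

Put $\msN_{12}=\msN_{\wt\theta}\cap e_1\wt Ae_2$. Cutting down (b) by $e_1$ and $e_2$, we see that the elements $xa$, with $x\in\hat Q_{12}\cap\msN_{\hat\varphi}$ and $a\in\msN_{\theta_A}$, span a dense subspace of $\msN_{12}$ for the $\wt\Lambda$-topology. If $y'\in\hat Q_{11}\cap\msN_{\hat\varphi}$, then $y'^*x\in\hat Q_{12}\cap\msN_{\hat\varphi}\cap\msN_{\hat\varphi}^*$, and so $\wt\Lambda((y'p)^*xa)\in\msE_0$. By continuity in the second variable, $\wt\Lambda((y'p)^*w)\in\msE$ for all $w\in\msN_{12}$. Since $B\msN_{12}\subseteq\msN_{12}$, it follows that
\[
\wt\Lambda((b'y'p)^*w)\in\msE,\qquad\forall b'\in B,\ y'\in\hat Q_{11}\cap\msN_{\hat\varphi},\ w\in\msN_{12}.
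\]
Now apply Lemma \ref{LemApprox} with $b=p_-$. By continuity in the first variable,
\[
v:=\wt\Lambda(p_-y^*w)\in\msE,\qquad\forall y\in\mathscr Y,\ w\in\msN_{12}.
\]
But $sv=-v$, so $0\leq q(v)=-\|\wt\nabla^{1/4}v\|^2$. Hence $v=0$, that is, $p_-y^*w=0$. As $\mathscr Y$ and $\msN_{12}$ are $\sigma$-weakly total in $\hat Q_{11}$ and $e_1\wt Ae_2$ respectively, we obtain $p_-\wt Ae_2=0$. Since $e_2$ is full, $p_-=0$.
\end{proof}

Let now $(A,\gamma)$ be a $\G$-W$^*$-algebra. Following \cite[Section 3]{DCK25}, put
\begin{align*}
\Ind_\X(A)&=\{w\in N\vt A\mid(\alpha_\X\otimes\id)w=(\id\otimes\gamma)w\},\\
\Ind_\X(L^2(A))&=\{z\in N\vt L^2(A)\mid(\alpha_\X\otimes\id)z=U^*_{\gamma[23]}z_{[13]}\}.
\end{align*}
Then $\msG$ acts on $\Ind_\X(A)\oplus A$. By \cite[Theorem 3.9]{DCK25} and its proof, the map
\begin{equation}\label{EqI}
I\colon L^2(\Ind_\X(A))\to\Ind_\X(L^2(A)),\qquad I\xi=V(1\otimes\xi)
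\end{equation}
is a unitary which turns the standard representation into left multiplication. Theorem \ref{TheoMain} and Lemma \ref{LemTest} give the rest of the standard form.

\begin{Cor}\label{CorInd}
The unitary $I$ maps $L^2(\Ind_\X(A))^+$ onto the set of $\hat\nabla_\X$-positive elements of $\Ind_\X(L^2(A))$. The modular conjugation $J'=IJ_{\Ind_\X(A)}I^*$ is determined by
\[
(J'z)(\zeta,\hat\nabla_\X^{1/2}\eta)=J_A\,z(\eta,\hat\nabla_\X^{1/2}\zeta),\qquad\forall\eta,\zeta\in\msD(\hat\nabla_\X^{1/2}).
\]
\end{Cor}

We will also need the untwisted case.

\begin{Cor}\label{CorUntwisted}
For any $\G$-W$^*$-algebra $(A,\gamma)$, the unitary $U_\gamma^*$ is a $P$-test for $A$ over $A$.
\end{Cor}

\begin{proof}
Let the trivial linking quantum groupoid, with $\hat Q=M_2(\hat M)$, act on $A\oplus A$ by $\gamma_i^j=\gamma$. Then $\wt A=M_2(\G\ltimes A)$ and $V=U_\gamma^*$, while $\hat\nabla_\X$ is the modular operator of the left Haar weight of $\hat M$. As both $\hat\nabla_\X$ and $P$ implement $\tau$, the claim follows from Theorem \ref{TheoMain} and Lemma \ref{LemIndep}.
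\end{proof}

\section{Application to cocycle twists}

\subsection{Universal lifts}

Let $\Om_u\in\Mult(C^*(\G)\otimes C^*(\G))$ be a unitary $2$-cocycle,
\[
\Om_{u[12]}(\hat\Delta_u\otimes\id)(\Om_u)=\Om_{u[23]}(\id\otimes\hat\Delta_u)(\Om_u).
\]
Applying the counit $\hat\varepsilon$ to the middle leg shows that $(\id\otimes\hat\varepsilon)\Om_u$ and $(\hat\varepsilon\otimes\id)\Om_u$ are the same scalar. We normalise this scalar to be $1$.

The reduced cocycle $\Om=(\hat\pi_{\red}\otimes\hat\pi_{\red})\Om_u$ defines a linking quantum groupoid $\msG$ with $\hat Q=M_2(\hat M)$ and $\Hh=\G_{\Om}$. We recall the following from \cite[Sections 1.3, 2.1 and 4.1]{DCK25}. The Galois object $N$ is generated by the first leg of $W^\Omega:=\Om_{[21]}W$, and
\begin{equation}\label{EqAlpha}
(\alpha_\X\otimes\id)W^\Omega=W^\Omega_{[13]}W_{[23]}.
\end{equation}
The universal C$^*$-algebra $C^*(\msG)$ is a linking C$^*$-algebra between $C^*(\G)$ and $C^*(\G_{\Om})$, and its $12$-corner $C^*(\X)$ is a completion of $N_*$. A unitary $\msG$-representation $(U_{ij})$ sends $\omega\in N_*$ to $(\omega\otimes\id)U_{12}$. In particular, the counit sends $\omega$ to $\omega(1)$, and the reducing map sends it to $(\omega\otimes\id)W^\Omega$. Tensor products of representations correspond to the opposite coproduct.

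By \cite[Definitions 4.2 and 4.3]{DCK25}, $\Om_u$ is a \emph{universal lift} of $\Om$ if there is an isomorphism $C^*(\msG)\cong M_2(C^*(\G))$ such that:
\begin{itemize}
\item it respects the matrix decompositions and is the identity on the $22$-corner,
\item the counit and the reducing map become $\hat\varepsilon$ and $\hat\pi_{\red}$, applied entrywise, and
\item the coproduct on the $12$-corner becomes $\Om_u\hat\Delta_u(\cdot)$.
\end{itemize}
This is verified for cocycles coming from bicharacters in \cite[Theorem 5.2]{DCK25}, and is otherwise a hypothesis in that paper. It is in fact automatic.

\begin{Theorem}\label{TheoLift}
Every normalised unitary $2$-cocycle $\Om_u\in\Mult(C^*(\G)\otimes C^*(\G))$ is a universal lift of $\Om$. In particular, $C^*(\G_{\Om})\cong C^*(\G)$, with coproduct $\Om_u\hat\Delta_u(\cdot)\Om_u^*$.
\end{Theorem}

\begin{proof}
The unitary $F=\Om_{u[21]}$ is a $2$-cocycle for $\hat\Delta_u^{\opp}$. For a unitary $\G$-representation $U$, put
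\[
U^\Omega=(\hat\pi_{\red}\otimes\hat\pi_U)(F)\,U.
\]
This construction respects multiples and intertwiners. By \eqref{EqFell} and the cocycle identity,
\begin{equation}\label{EqProj}
U^\Omega_{[12]}U'^{\,\Omega}_{[13]}=F_{[12]}\,(\hat\Delta_u^{\opp}\otimes\id)(F)_{[123]}\,U_{[12]}U'_{[13]}=F_{[23]}\,(U\otimes_\G U')^\Omega.
\end{equation}
Apply this to the pair $(W,U)$. By \eqref{EqFell} we have $(W\otimes_\G U)^\Omega=U_{[23]}W^\Omega_{[12]}U_{[23]}^*$, so
\begin{equation}\label{EqPent}
(W^\Omega_{[12]})^*\,U^\Omega_{[23]}\,W^\Omega_{[12]}=U^\Omega_{[13]}U_{[23]}.
\end{equation}
This shows that $U^\Omega\in N\vt\mcB(\Hsp_U)$. Taking $U=W$ and comparing with \eqref{EqAlpha}, we find that $\alpha_\X(x)=(W^\Omega)^*(1\otimes x)W^\Omega$ for $x\in N$. So \eqref{EqPent} says that $(\alpha_\X\otimes\id)U^\Omega=U^\Omega_{[13]}U_{[23]}$ for every $U$.

Choose $U$ with $\hat\pi_U$ faithful, and identify $C^*(\G)$ with its image $C$. By \cite[Lemma 3.5]{DCK25}, there is a unitary $\msG$-representation $(U_{ij})$ with $U_{22}=U$. It satisfies $(\alpha_\X\otimes\id)U_{12}=U_{12[13]}U_{[23]}$. So the first leg of $U_{12}(U^\Omega)^*$ is $\alpha_\X$-invariant, and by ergodicity $U_{12}(U^\Omega)^*=1\otimes T$ for a unitary $T$. Conjugating by $T\oplus1$, we may assume that $U_{12}=U^\Omega$. The corresponding representation $\Pi$ of $C^*(\msG)$ on $\Hsp_U\oplus\Hsp_U$ is faithful, since it is faithful on the full corner $C^*(\G)$.

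Write $[\,\cdot\,]$ for the closed linear span, and put $E=\Pi(C^*(\X))=[(\omega\otimes\id)U^\Omega\mid\omega\in\mcB(L^2(\G))_*]$. As $C^*(\X)$ is a Hilbert $C^*(\G)$-module, $E=[EC]$. But $U^\Omega$ is a unitary multiplier of $\mcK\otimes C$, where $\mcK=\mcK(L^2(\G))$. The usual slicing argument (cf.\ \cite[Proposition 3.6]{BS93}) gives
\[
E=[EC]=[(\omega\otimes\id)(U^\Omega(\mcK\otimes C))\mid\omega\in\mcB(L^2(\G))_*]=C.
\]
Hence also $\Pi(C^*(\G_{\Om}))=[EE^*]=C$, and $\Pi$ is an isomorphism onto $M_2(C)$.

It remains to compare the structure maps. We may do this on the elements $x=(\omega\otimes\id)U^\Omega$ of the $12$-corner, since these generate $M_2(C)$. We have $\hat\varepsilon(x)=\omega(1)$ and $\hat\pi_{\red}(x)=(\omega\otimes\id)W^\Omega$, as required. By \eqref{EqProj}, the opposite coproduct of $C^*(\msG)$ sends $x$ to
\[
(\omega\otimes\id\otimes\id)(U^\Omega_{[12]}U^\Omega_{[13]})=F\,\hat\Delta_u^{\opp}(x).
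\]
So the coproduct sends $x$ to $\Om_u\hat\Delta_u(x)$.
\end{proof}

\subsection{The standard form of a cocycle twist}

By Theorem \ref{TheoLift}, the results of \cite[Sections 4.2 and 4.3]{DCK25} hold for every $\Om_u$. In particular, we have the unitary $X_{\Om,u}\in\Mult(C^*(\G))$ of \cite[Lemma 4.9]{DCK25}.

\begin{Cor}
Let $\Om_u$ be any normalised unitary $2$-cocycle on $C^*(\G)$, and $(A,\gamma)$ a $\G$-W$^*$-algebra. Then $A_{\Om}=\Ind_\X(A)$ has a standard form on $L^2(A)$, whose representation $\pi$, modular conjugation $J$ and cone $\mathfrak P$ are given by
\[
1\otimes\pi(w)=U_\gamma^\Omega\,w\,(U_\gamma^\Omega)^*,\qquad J=\hat\pi_{U_\gamma}(X_{\Om,u})J_A,\qquad\mathfrak P=\{\xi\mid(U_\gamma^\Omega)^*(1\otimes\xi)\text{ is $\hat\nabla_\X$-positive}\}.
\]
\end{Cor}

\begin{proof}
By \cite[Proposition 4.11]{DCK25}, the map $\xi\mapsto(U_\gamma^\Omega)^*(1\otimes\xi)$ is a unitary $L^2(A)\to\Ind_\X(L^2(A))$. The three formulas now follow from \eqref{EqI}, \cite[Theorem 4.12]{DCK25} and Corollary \ref{CorInd}, respectively.
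\end{proof}

\section{Application to braided tensor products}

\subsection{The Galois object of a bicharacter}

We return to the setting of the introduction, with $\G_k=(M_k,\Delta_k)$. Put $\G=\G_1\times\G_2$, so that $P=P_1\otimes P_2$. We number the legs of
\[
L^2(\G_1)\otimes L^2(\G_2)\otimes L^2(A_1)\otimes L^2(A_2)
\]
by $1,2,3,4$. The product action of $\G$ on $A=A_1\vt A_2$ has standard implementation $U=U_{1[13]}U_{2[24]}$. Bicharacters are invariant under the scaling groups \cite[Proposition 3.10]{MRW12}, so $\mcX_{[12]}$ commutes with $P^{it}$. From \eqref{EqBich} and \eqref{EqFell} we get
\begin{equation}\label{EqComm}
U_{1[13]}\mcX_{[14]}=\mcX_{[34]}\mcX_{[14]}U_{1[13]},\qquad\mcX_{[14]}U_{2[24]}=\mcX_{[12]}^*U_{2[24]}\mcX_{[12]}.
\end{equation}

Let $\msG$ be the linking quantum groupoid of the $2$-cocycle $\Om_u=\mcX_{[32]}$ on $C^*(\G)$. By \cite[Lemma 5.6]{DCK25}, its Galois object $N\subseteq\mcB(L^2(\G_1)\otimes L^2(\G_2))$ is generated by the images of
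\[
\iota_1\colon M_1\to N,\quad x\mapsto x\otimes1,\qquad\iota_2\colon M_2\to N,\quad x\mapsto\mcX_{[12]}^*(1\otimes x)\mcX_{[12]}.
\]
By \cite[Theorems 5.10 and 5.11]{DCK25} we have $A_1\bt A_2\cong\Ind_\X(A)$, and $I_\boxtimes$ is defined in terms of \eqref{EqI} by
\[
II_\boxtimes\xi=U_{1[13]}^*U_{2[24]}^*\mcX_{[14]}^*\mcX_{[34]}^*(1\otimes1\otimes\xi).
\]
From now on we use $I_\boxtimes$ to identify $L^2(A_1\bt A_2)$ with $L^2(A_1)\otimes L^2(A_2)$, so that its cone is $\Pb$. By \eqref{EqComm}, the unitary \eqref{EqV} then becomes
\begin{equation}\label{EqVBox}
V_\boxtimes=\bigl(U_{1[13]}\mcX_{[14]}U_{2[24]}\bigr)^*.
\end{equation}
It is a $\hat\nabla_\X$-test by Theorem \ref{TheoMain}. The next lemma lets us replace $\hat\nabla_\X$ by $P$ without computing the twisted Haar weight.

\begin{Lem}\label{LemScaling}
Let $(M,\Delta)$ be any LCQG, $\iota\colon M\to\mcB(\Hsp)$ a faithful normal unital $*$-representation, and $D$ a strictly positive operator on $\Hsp$. If $V=(\iota\otimes\id)W^*$ satisfies \eqref{EqJRel} with $J_A=J_B=J_M$, then $\Ad(D^{it})\circ\iota=\iota\circ\tau_t$ for all $t\in\R$.
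\end{Lem}

\begin{proof}
For $\mu,\nu\in L^2(M)$, put $x=(\id\otimes\omega_{J_M\nu,J_M\mu})W$ and $y=(\id\otimes\omega_{\mu,\nu})(W^*)$. Recall from \cite{KV00,KV03} that the slices $(\id\otimes\omega)W$ form a $\sigma$-strong$^*$ core for the antipode $S=R\tau_{-i/2}$, and that $S$ sends them to $(\id\otimes\omega)(W^*)$. As $\hat M$ acts standardly, every such slice has the form $x$. From $R=J_{\hat M}(\cdot)^*J_{\hat M}$ and $(J_{\hat M}\otimes J_M)W(J_{\hat M}\otimes J_M)=W^*$, we get $\tau_{-i/2}(x)=y$.

Apply \eqref{EqJRel} to $\nu$ and take the inner product with $J_M\mu$. This gives
\[
\langle\iota(y)D^{1/2}\zeta,\eta\rangle=\langle\iota(x)\zeta,D^{1/2}\eta\rangle,\qquad\forall\eta,\zeta\in\msD(D^{1/2}),
\]
that is, $\iota(y)D^{1/2}\subseteq D^{1/2}\iota(x)$. With $\kappa_t=\Ad(D^{it})$, this means that $\iota(x)\in\msD(\kappa_{-i/2})$ and $\kappa_{-i/2}(\iota(x))=\iota(y)$. Since $\kappa_{-i/2}$ is $\sigma$-weakly closed, we get $\iota\circ\tau_{-i/2}\subseteq\kappa_{-i/2}\circ\iota$. Such an inclusion of analytic generators forces $\iota\circ\tau_t=\kappa_t\circ\iota$ for all real $t$ \cite[Lemma 4.4]{Haa79}.
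\end{proof}

\begin{Prop}\label{PropVBox}
The unitary $V_\boxtimes$ is a $P$-test for $A_1\bt A_2$ over $A_1\vt A_2$.
\end{Prop}

\begin{proof}
The operator $\hat\nabla_\X$ does not depend on $A_1,A_2$. Consider first the cases $(A_1,A_2)=(M_1,\C)$ and $(\C,M_2)$. Here $M_k$ carries the translation action, whose standard implementation is $W_k$ (apply \cite[Proposition 4.3]{Vae01} to the right Haar weight). By \eqref{EqVBox} and \eqref{EqComm}, we then have $V_\boxtimes=(\iota_k\otimes\id)W_k^*$. By \eqref{EqDCK}, the modular conjugations of $A_1\bt A_2$ and $A_1\vt A_2$ both equal $J_{M_k}$. So Theorem \ref{TheoMain}, Lemma \ref{LemTest}(1) and Lemma \ref{LemScaling} give
\[
\Ad(\hat\nabla_\X^{it})\circ\iota_k=\iota_k\circ\tau^k_t=\Ad(P^{it})\circ\iota_k,\qquad k=1,2,
\]
where the second equality holds as $\mcX_{[12]}$ commutes with $P^{it}$. Thus $\Ad(\hat\nabla_\X^{it})$ and $\Ad(P^{it})$ agree on $N$. For general $A_1,A_2$, the claim now follows from Theorem \ref{TheoMain} and Lemma \ref{LemIndep}.
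\end{proof}

\subsection{The positive cone of a braided tensor product}

Up to conventions, the following are the Heisenberg pairs of Meyer, Roy and Woronowicz \cite{MRW14}, together with an operator implementing the scaling groups.

\begin{Def}
A \emph{scaled Heisenberg pair} for $\mcX$ consists of unitaries $Y_k\in\Mult(\mcK(\Hsp)\otimes C^*(\G_k))$, $k=1,2$, and a strictly positive operator $D$ on $\Hsp$, such that
\begin{equation}\label{EqHeis}
(\id\otimes\hat\Delta_u)Y_k=Y_{k[13]}Y_{k[12]},\qquad Y_{1[12]}Y_{2[13]}=\mcX_{[23]}Y_{2[13]}Y_{1[12]},
\end{equation}
and such that $(\id\otimes\hat\pi_{\red})Y_k$ commutes with $D^{it}\otimes P_k^{it}$ for all $t\in\R$.
\end{Def}

There is always the \emph{canonical pair}. Here $\Hsp=L^2(\G_1)$ and $D=P_1$, while $Y_1$ is the universal unitary $\G_1$-representation and $Y_2=(\hat\pi_{\red}\otimes\id)\mcX$. The second relation in \eqref{EqHeis} follows in the same way as the first relation in \eqref{EqComm}. For this pair, the next theorem gives parts (1) and (2) of the theorem in the introduction.

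\begin{Theorem}\label{TheoBraided}
Let $(Y_1,Y_2,D)$ be a scaled Heisenberg pair for $\mcX$ on $\Hsp$, and put
\[
Z=(\id\otimes\hat\pi_{U_1})(Y_1)_{[12]}\,(\id\otimes\hat\pi_{U_2})(Y_2)_{[13]}\in\mcB(\Hsp\otimes L^2(A_1)\otimes L^2(A_2)).
\]
Then $Z^*$ is a $D$-test for $A_1\bt A_2$ over $A_1\vt A_2$. In particular, $\xi\in\Pb$ if and only if $Z^*(1\otimes\xi)$ is $D$-positive. Moreover, $\Pb$ is the closure of the set of vectors
\begin{equation}\label{EqMT}
\sum_{i,j=1}^n(\omega_{D^{1/2}\eta_j,\eta_i}\otimes\id\otimes\id)(Z)\,(\xi_{ij}^1\otimes\xi_{ij}^2),\qquad n\geq1,\quad\eta_i\in\msD(D^{1/2}),\quad[\xi^k_{ij}]\in L^2(M_n(A_k))^+.
\end{equation}
\end{Theorem}

\begin{proof}
Put $\Hsp$ in front, as leg $0$. By \eqref{EqFell} and \eqref{EqHeis}, we have
\begin{gather*}
Y_{1[01]}^*U_{1[13]}Y_{1[01]}=Y_{1[03]}U_{1[13]},\qquad Y_{2[02]}^*U_{2[24]}Y_{2[02]}=Y_{2[04]}U_{2[24]},\\
Y_{1[01]}^*\mcX_{[14]}Y_{2[04]}Y_{1[01]}=Y_{2[04]}.
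\end{gather*}
The unitary $T=Y_{2[02]}Y_{1[01]}$ commutes with $D^{it}\otimes P^{it}$, and
\[
T^*V_{\boxtimes[1234]}^*T=Y_{1[01]}^*\,U_{1[13]}\mcX_{[14]}Y_{2[04]}U_{2[24]}\,Y_{1[01]}=Y_{1[03]}U_{1[13]}Y_{2[04]}U_{2[24]}=Z_{[034]}U_{[1234]}.
\]
By Proposition \ref{PropVBox} and Lemma \ref{LemComp} (applied with $V=1$), the unitary $V_{\boxtimes[1234]}$ is a $(D\otimes P)$-test. Hence so is its conjugate $U_{[1234]}^*Z_{[034]}^*$. But $U^*$ is a $P$-test for $A$ over $A$ by Corollary \ref{CorUntwisted}. Cancelling it by Lemma \ref{LemComp}, we find that $Z^*$ is a $D$-test.

So $\Pb$ is described by \eqref{EqGen} with $V^*=Z$. If $[\xi^k_{ij}]\geq0$ for $k=1,2$, then $[\xi_{ij}^1\otimes\xi_{ij}^2]$ is positive, being a compression of the tensor product of these two matrices. So the vectors \eqref{EqMT} lie in $\Pb$, and they form a convex cone.

Conversely, in \eqref{EqGen} it suffices to use the matrices \eqref{EqMatrixCone} for a product weight $\theta_1\otimes\theta_2$. By the Kaplansky density theorem for left Hilbert algebras \cite[Theorem VI.1.26]{Tak03}, we may moreover assume that each $a_i$ is a finite sum $\sum_ra^1_{ir}\otimes a^2_{ir}$ with $a^k_{ir}\in\msN_{\theta_k}$. The resulting vector has the form \eqref{EqMT}, indexed by pairs $(i,r)$, with
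\[
\eta_{(i,r)}=\eta_i,\qquad\xi^k_{(i,r),(j,r')}=\Lambda_{\theta_k}(a^k_{ir})(a^k_{jr'})^*.\qedhere
\]
\end{proof}

For $\mcX=1$ one can take $\Hsp=\C$ and $Z=1$, and \eqref{EqMT} becomes the description in \cite{MT84}. For general $\mcX$, the braided and the ordinary cone still agree on invariant vectors.

\begin{Cor}\label{CorInv}
Let $\xi\in L^2(A_1)\otimes L^2(A_2)$ be invariant under $\G_1$ or under $\G_2$. Then $\xi\in\Pb$ if and only if $\xi\in L^2(A_1\vt A_2)^+$.
\end{Cor}

\begin{proof}
Put $z=U^*(1\otimes1\otimes\xi)$. If $\xi$ is $\G_2$-invariant, then $V_\boxtimes(1\otimes1\otimes\xi)=z$, because $(\id\otimes\hat\varepsilon)\mcX=1$. If $\xi$ is $\G_1$-invariant, then $V_\boxtimes(1\otimes1\otimes\xi)=\mcX_{[12]}^*z\mcX_{[12]}$ by \eqref{EqComm}. As $\mcX_{[12]}$ commutes with $P^{it}$, in both cases the claim follows from Proposition \ref{PropVBox} and Corollary \ref{CorUntwisted}.
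\end{proof}

\begin{Rem}\label{RemSharp}
Neither the operator $P_1$ nor the large matrices can be dispensed with.

(1) For $(A_1,A_2)=(M_1,\C)$, the canonical pair gives $Z=W_1$. By Lemmas \ref{LemTest}(1) and \ref{LemScaling}, a strictly positive operator can replace $P_1$ in the description of $\Pb$ only if it implements the scaling group of $\G_1$.

(2) Let $d>n$, and let $C^*(\G_1)=C^*(\G_2)=C(\mathbb Z/d)$, with minimal projections $\delta_g$. Put $\lambda=e^{2\pi i/d}$ and $\mcX=\sum_{g,h}\lambda^{gh}\delta_g\otimes\delta_h$. Let $u,v$ be the clock and shift matrices on $\Hsp=\C^d$, with $uv=\lambda vu$. Then $Y_1=\sum_gu^g\otimes\delta_g$, $Y_2=\sum_hv^h\otimes\delta_h$ and $D=1$ form a scaled Heisenberg pair. Let $A_1=A_2=M_d(\C)$, with the trace-preserving action given by the grading $\deg(e_{gg'})=g-g'$. The operators $Z^*(1\otimes\xi)$ then form the subspace
\[
\operatorname{span}\{(u^{g-g'}v^{h-h'})^*\otimes e_{gg'}\otimes e_{hh'}\}\subseteq M_d(\C)^{\otimes3}.
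\]
This subspace contains $1$ and $ww^*$, where $w$ is the isometry $\eta\mapsto d^{-1}\sum_{g,h}(u^gv^h)^*\eta\otimes e_g\otimes e_h$. If $f$ is a projection of rank $n$ on $\Hsp$, then $w^*f_{[1]}w=n/d$, so $\|f_{[1]}ww^*f_{[1]}\|=n/d$. Hence $z=1-\frac dnww^*$ satisfies $[z(\eta_i,\eta_j)]_{i,j=1}^n\geq0$ for all $\eta_1,\dots,\eta_n$. But $z$ is not a positive matrix, so the corresponding $\xi$ is not in $\Pb$.
\end{Rem}

\subsection{Monoidality for quasi-triangular quantum groups}

In this subsection, $(\G,\mcX)$ denotes a quasi-triangular LCQG. The braided tensor product of $\G$-W$^*$-algebras is again a $\G$-W$^*$-algebra. By \cite[Section 6]{DCK24}, there is an equivariant isomorphism
\begin{equation}\label{EqAssoc}
(A_1\bt A_2)\bt A_3\cong A_1\bt(A_2\bt A_3)
\end{equation}
which matches the copies of each $A_k$. Let
\[
I_l=I_\boxtimes(I_\boxtimes\otimes1),\qquad I_r=I_\boxtimes(1\otimes I_\boxtimes)
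\]
be the unitaries from $L^2(A_1)\otimes L^2(A_2)\otimes L^2(A_3)$ onto the standard Hilbert spaces of the two sides.

\begin{Theorem}\label{TheoMonoidal}
The unitary $I_rI_l^*$ is the canonical, cone-preserving implementation of \eqref{EqAssoc}. The unitaries $I_\boxtimes$ make $(A,\gamma)\mapsto(L^2(A),U_\gamma)$ a strong monoidal functor from $\G$-W$^*$-algebras, with equivariant isomorphisms as morphisms, to unitary $\G$-representations.
\end{Theorem}

\begin{proof}
We now give $L^2(A_k)$ the leg number $k$. Transport the two standard representations by $I_l$ and $I_r$. By \eqref{EqBich}, \eqref{EqBraided} and \cite[Theorem 5.15]{DCK25}, in both cases $a_3\in A_3$ acts as $a_{3[3]}$, and $a_2\in A_2$ acts as $\Ad(\mcX_{[23]})(a_{2[2]})$. An element $a_1\in A_1$ acts as
\[
\Ad(\mcX_{[23]}\mcX_{[13]}\mcX_{[12]})(a_{1[1]}),\qquad\text{resp.}\qquad\Ad(\mcX_{[12]}\mcX_{[13]})(a_{1[1]}).
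\]
These agree by the Yang--Baxter equation $\mcX_{[23]}\mcX_{[13]}\mcX_{[12]}=\mcX_{[12]}\mcX_{[13]}\mcX_{[23]}$. So $I_rI_l^*$ implements \eqref{EqAssoc}, and we have to show that $I_l$ and $I_r$ pull back the standard cones to the same cone.

Take two copies of $L^2(\G)$, with legs $a$ and $b$. For each bracketing, apply Theorem \ref{TheoBraided} with the canonical pair, first to the outer and then to the inner product, and compose the two tests by Lemma \ref{LemComp}. This gives $(P\otimes P)$-tests $Z_l^*$ and $Z_r^*$ over $A_1\vt A_2\vt A_3$ for the two sides of \eqref{EqAssoc}, where
\begin{align*}
Z_l&=\bigl(U_{1[a1]}U_{2[a2]}\mcX_{[a3]}\bigr)\bigl(U_{1[b1]}\mcX_{[b2]}\bigr)=\bigl(U_{1[a1]}U_{1[b1]}\bigr)\bigl(U_{2[a2]}\mcX_{[b2]}\bigr)\mcX_{[a3]},\\
Z_r&=\bigl(U_{1[b1]}\mcX_{[b2]}\mcX_{[b3]}\bigr)\bigl(U_{2[a2]}\mcX_{[a3]}\bigr)=U_{1[b1]}\bigl(\mcX_{[b2]}U_{2[a2]}\bigr)\bigl(\mcX_{[b3]}\mcX_{[a3]}\bigr).
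\end{align*}
The three factors on the right are matched by $\Ad(W_{[ab]})$:
\begin{align*}
W_{[ab]}U_{1[a1]}U_{1[b1]}&=U_{1[b1]}W_{[ab]},\\
W_{[ab]}U_{2[a2]}\mcX_{[b2]}&=\mcX_{[b2]}U_{2[a2]}W_{[ab]},\\
W_{[ab]}\mcX_{[a3]}&=\mcX_{[b3]}\mcX_{[a3]}W_{[ab]}.
\end{align*}
Indeed, the first identity says that $U_1$ is a representation. The second is the relation $\hat\Delta_u^{\opp}(\cdot)\mcX=\mcX\hat\Delta_u(\cdot)$, applied to the second leg of the universal representation. The third follows from \eqref{EqBich} and \eqref{EqFell}. So $W_{[ab]}Z_lW_{[ab]}^*=Z_r$. Since $W$ commutes with $P^{it}\otimes P^{it}$, the two tests accept the same vectors, and the two cones coincide.

The canonical implementations of equivariant isomorphisms of the $A_k$ intertwine the $U_k$ and preserve the matrix cones. By \eqref{EqMT} their tensor product preserves $\Pb$, so $I_\boxtimes$ is natural by the uniqueness of the standard form \cite[Theorem 2.3]{Haa75}. Finally, if $A_1=\C$ or $A_2=\C$, then Corollary \ref{CorInv} applies to every vector, and $I_\boxtimes$ is the identity by the same uniqueness.
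\end{proof}

\end{document}
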